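\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\hits}{\rightharpoonup}
\newcommand{\hitted}{\leftharpoonup}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\lop}{\mathsf{l}}
\newcommand{\rop}{\mathsf{r}}
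\newcommand{\mt}{\mathsf{t}}
\newcommand{\piv}{\mathsf{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\raggedbottom

\title[Hopf algebras of dimension $pq^2$]{The classification of Hopf algebras of dimension $pq^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct primes. We prove that a non-semisimple Hopf algebra of dimension $pq^2$ over an algebraically closed field of characteristic zero is pointed or has a pointed dual.
This completes the classification in dimension $pq^2$, where there are exactly $5(q-1)$ non-semisimple classes.
The main tool is a Burnside-type argument in the Drinfeld center that does not require semisimplicity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $\kk$ of characteristic zero, and $p$ and $q$ denote distinct primes.
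Kaplansky's problem of listing the Hopf algebras of a given dimension has been solved for only a few infinite families of dimensions.
The answer is known in dimension $p$~\cite{Zhu94}, in dimension $p^2$~\cite{AS98,Ng02}, in dimension $2p$~\cite{Ng05}, and in dimension $2q^2$~\cite{HN09}.
Zhen, Liu, and Yu~\cite{ZLY26} have recently settled dimension $pq$, and Ng and Wang~\cite{NW26} have finished the non-semisimple case in dimension $24$.
A survey is given in~\cite{BG13}.

Such results also govern the corresponding problem for Hopf superalgebras, since bosonization turns a Hopf superalgebra into a Hopf algebra of twice its dimension.
Shibata, Shimizu, and Wakao~\cite{SSW26} used this method to classify the Hopf superalgebras of dimension at most $10$.
Their two theorems for an arbitrary odd prime rest on what is known in dimensions $2q^2$ and $4p$.

Both of these are special cases of dimension $pq^2$.
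In this dimension, the semisimple Hopf algebras are classified by the work of Natale~\cite{Nat99,Nat01,Nat04} and of Etingof, Nikshych, and Ostrik~\cite{ENO11}.
The pointed ones were listed by Andruskiewitsch and Natale~\cite{AN01}.
The remaining question is whether a non-semisimple Hopf algebra of dimension $pq^2$ can be neither pointed nor dual to a pointed one.
Hilgemann and Ng~\cite{HN09} showed that this is impossible for $p=2$.
It is also impossible for $q=2$ and $p\leq11$, by Natale~\cite{Nat02} and Cheng and Ng~\cite{CN11}.
To our knowledge, no case with both primes odd has been settled.

We answer the question for all pairs of primes.

\begin{maintheorem}
Let $H$ be a non-semisimple Hopf algebra of dimension $pq^2$ over $\kk$.
Then $H$ or $H^*$ is pointed.
\end{maintheorem}

Together with the results just mentioned, this gives the whole classification in dimension $pq^2$.

\begin{maincorollary}
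There are exactly $5(q-1)$ isomorphism classes of non-semisimple Hopf algebras of dimension $pq^2$.
They are described in Section~\ref{sec:list}.
\end{maincorollary}

Table~\ref{tab:small} shows the dimensions up to $100$ to which the corollary applies and which are not covered by~\cite{Nat02,HN09,CN11}.

\begin{table}[H]
\centering
\caption{Numbers of non-semisimple classes in the new dimensions up to $100$}
\label{tab:small}
\begin{tabular}{@{}l rrrrrrrr@{}}
\toprule
Dimension & 45 & 52 & 63 & 68 & 75 & 76 & 92 & 99\\
\midrule
Pointed & 8 & 4 & 8 & 4 & 16 & 4 & 4 & 8\\
Not pointed & 2 & 1 & 2 & 1 & 4 & 1 & 1 & 2\\
\bottomrule
\end{tabular}
\end{table}

The proof compares two estimates for a hypothetical counterexample $H$.
The first says that the projective covers of the simple modules of dimension greater than $1$ are small on average.
It comes from the trace congruence that Zhen, Liu, and Yu~\cite{ZLY26} used in dimension $pq$, which resembles an argument of Hanaki and Uno~\cite{HU06} on association schemes.
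In dimension $pq^2$ this estimate alone gives no contradiction.

The second estimate is the main new step.
For odd $q$, it says that $H$ has no simple module $V$ with $1<\dim V<q/2$.
We prove it in the Drinfeld center of the category of $H$-modules, in the spirit of Burnside's theorem and of its version for fusion categories~\cite{ENO11}.
Two facts from the semisimple theory are needed.
One is the relation between the $S$-transformation and the generalized Frobenius--Schur indicators, due to Sommerh\"auser and Zhu~\cite{SZ12} and to Ng and Schauenburg~\cite{NS10}.
The other is Ostrik's theorem~\cite{Ost09} that a formal codegree differs from each of its Galois conjugates by a unit.
Propositions~\ref{prp:integral} and~\ref{prp:dnumber} provide substitutes for them for every Hopf algebra of odd dimension.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts on integrals, traces, and characters.
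In Section~\ref{sec:center}, we introduce a Fourier transform on anti-Yetter--Drinfeld modules and study the simple projective objects of the center.
Section~\ref{sec:class} establishes the two estimates and deduces the main theorem.
Section~\ref{sec:list} lists the non-semisimple classes and their duals.

\section{Preliminaries}\label{sec:prelim}
A finite-dimensional Hopf algebra over $\kk$ is defined over a countable algebraically closed subfield.
We may therefore assume in all proofs that $\kk=\C$.

Let $H$ be a Hopf algebra of finite dimension $n$, and let $\G(H)$ be its group of group-like elements.
Modules are finite-dimensional left modules, and $P(V)$ is the projective cover of $V$.
We identify $\G(H^*)$ with the set of one-dimensional modules.
We write $\Delta(h)=h_1\otimes h_2$, $\xi\hits h=h_1\xi(h_2)$, and $h\hitted\xi=\xi(h_1)h_2$.
For a group $\Gamma$ of group-like elements, put $e_\Gamma=|\Gamma|^{-1}\sum_{b\in\Gamma}b$.
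The Nichols--Zoeller theorem~\cite{NZ89} is used freely.
In particular, if $V$ is simple, $\beta\in\G(H^*)$ has prime order $q$, and $V$ is isomorphic to $\beta\otimes V$ or to $V\otimes\beta$, then $q$ divides $\dim V$.

\subsection{Integrals and traces}
Choose a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with $\lambda(\Lambda)=1$.
Define $g\in\G(H)$ and $\alpha\in\G(H^*)$ by $h_1\lambda(h_2)=\lambda(h)g$ and $\Lambda h=\alpha(h)\Lambda$.
Radford~\cite{Rad76,Rad94} proved that
\begin{gather}
S^4(h)=g(\alpha\hits h\hitted\alpha^{-1})g^{-1},\label{eq:S4}\\
\lambda(xy)=\lambda(S^2(y\hitted\alpha)x),\label{eq:Nakayama}\\
\Tr(f)=\lambda(S(\Lambda_2)f(\Lambda_1))\qquad(f\in\End(H)).\label{eq:trace}
\end{gather}
Let $V$ be simple.
By~\eqref{eq:Nakayama}, the socle of $P(V)$ is simple of dimension $\dim V$, and it is isomorphic to $V$ only if $\alpha\otimes V^{**}\cong V$.
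Hence
\begin{equation}\label{eq:dichotomy}
\dim P(V)\geq2\dim V,\quad\text{or}\quad V\text{ is projective and }\alpha\otimes V^{**}\cong V.
\end{equation}
The socle of $P(\kk)$ is $\alpha^{\pm1}$, with a sign independent of $H$.

The following lemma is of the kind used in~\cite{Ng02,Ng05}.

\begin{lemma}\label{lem:trace}
Suppose that $H$ is not semisimple. Let $\gamma\in\G(H^*)$ and $h\in H$.
\begin{enumerate}
\item The maps $x\mapsto S^2(x\hitted\gamma)h$ and $x\mapsto S^{-2}(\gamma\hits x)h$ have trace zero.
\item If $f\in H$ is an idempotent fixed by $S^2$, then $S^2$ has trace zero on $Hf$.
\item Let $b\in\G(H)$ with $\gamma(b)=1$. The simultaneous eigenspaces of $x\mapsto xb$ and $x\mapsto x\hitted\gamma$ have dimension $n/(\ord b\cdot\ord\gamma)$, and $S^2$ has trace zero on each of them.
\item Suppose that the order of $S^2$ is a power of a prime $q$. Then $q$ divides the dimension of every projective module $P$ with $P^{**}\cong P$, and of every simple projective module.
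\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:trace}, the first map in (1) has trace $\gamma(\Lambda)\lambda(h)$, which is zero since $\Lambda^2=0$.
For the second map, use $H^{\mathrm{cop}}$.
This proves (1) and (2).

The eigenspaces of $x\mapsto x\hitted\gamma$ have dimension $n/\ord\gamma$.
They are relative Hopf modules over $\kk\langle b\rangle$, hence free.
The assertion on traces in (3) follows from (1).

A vanishing sum of roots of unity of $q$-power order has a number of terms divisible by $q$.
If $V^{**}\cong V$, then $P(V)\cong Hf$ for an idempotent $f$ fixed by $S^2$, so $q\mid\dim P(V)$.
The other orbits of $(-)^{**}$ on simple modules have length divisible by $q$.
This proves the first claim in (4).
If $V$ is simple and projective, then that claim applies to $V^*\otimes V$ by~\eqref{eq:dichotomy}.
\end{proof}

\subsection{Characters}\label{subsec:char}
We identify the Grothendieck ring $K(H)$ with the subring of $H^*$ spanned by the characters $\chi_V$, and often write $V$ for $\chi_V$.
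The eigenvalues of $V$ on a $K(H)$-module are algebraic integers of absolute value at most $\dim V$.
The element
\[
\rho_H:=\frac1n\chi_H=\frac1n\sum_{V\text{ simple}}\dim P(V)\,\chi_V
\]
satisfies $V\rho_H=\rho_HV=(\dim V)\rho_H$.
It is an idempotent fixed by the antipode.
For $x\in H^*$, let $n\tau(x)$ be the trace of right multiplication by $x$ on $H^*$.
Since $H^*$ is Frobenius, this is also the trace of left multiplication.
Thus $\tau(V)$ is the rank of the idempotent $\rho_{H^*}\in H$ on $V$, as noted in~\cite{ZLY26}.
It follows that $\tau$ is a $\Z$-valued trace function on $K(H)$ with $\tau(V)\geq0$.

\subsection{Roots of unity}
\begin{lemma}\label{lem:Galois}
Let $\ell$ be a prime and let $E$ be a finitely generated subfield of $\C$.
For each $r\geq1$, let $B_r$ be a square matrix of size $d_r$ over $E$ such that all eigenvalues of $B_r^{\ell^r}$ are roots of unity of order divisible by $\ell$.
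Then $d_r\to0$ in $\Z_\ell$.
\end{lemma}
\begin{proof}
The eigenvalues of $B_r$ have order divisible by $\ell^{r+1}$.
The degree of each irreducible factor of its characteristic polynomial is therefore divisible by $[E(\zeta_{\ell^{r+1}}):E]$.
The $\ell$-part of this degree tends to infinity.
\end{proof}

\begin{lemma}\label{lem:odd}
If $n$ is odd, then $S^2$ has odd order.
\end{lemma}
\begin{proof}
By~\eqref{eq:S4}, there is an odd $j$ such that $\iota:=S^{2j}$ satisfies $\iota^2=\id$.
Put $k=2^r$.
The space of $H$-coinvariants of $H^{\otimes k}$ is identified with $H^{\otimes(k-1)}$ by $u\mapsto1\otimes u$.
The map $x\otimes u\mapsto u\otimes S^2(x)$ descends to this space; compare~\cite{CM99}.
Its $k$th power is $(S^2)^{\otimes(k-1)}$.
Apply Lemma~\ref{lem:Galois} to its restriction to the $(-1)$-eigenspace of $\iota^{\otimes(k-1)}$.
We obtain $n^{k-1}-\Tr(\iota)^{k-1}\to0$ in $\Z_2$.
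Since $n$ and $\Tr(\iota)$ are odd, this says that $n^{-1}=\Tr(\iota)^{-1}$.
Hence $\iota=\id$.
\end{proof}

\section{The Fourier transform and the Drinfeld center}\label{sec:center}

\subsection{Anti-Yetter--Drinfeld modules}
An {\it anti-Yetter--Drinfeld module}~\cite{HKRS04} is a module $M$ with a left coaction $m\mapsto m_{-1}\otimes m_0$ such that
\[
(hm)_{-1}\otimes(hm)_0=h_1m_{-1}S^{-1}(h_3)\otimes h_2m_0.
\]
With $S$ in place of $S^{-1}$, this defines the braided category $\ZZ$ of Yetter--Drinfeld modules, which is the Drinfeld center.
For $Y\in\ZZ$, the tensor product $Y\otimes M$ is again an anti-Yetter--Drinfeld module.

For $y\in H$, put $\lambda_y(m)=\lambda(S(y)m_{-1})m_0$.
The anti-Yetter--Drinfeld modules are the modules over an algebra $\mathcal A$ that is identified with $H\otimes H$ by $h\otimes y\mapsto h\lambda_y$.
An endomorphism $f$ of $M$ gives the linear form
\[
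F_{M,f}(h,y):=\Tr(f\circ h\circ\lambda_y)
\]
on $\mathcal A$. We put $F_M=F_{M,\id}$.
The {\it twist} $\theta(m)=m_{-1}m_0$ is a natural automorphism of $M$.

The forgetful functor to $H$-modules has a right adjoint $I$.
Here $I(V)=H\otimes V$, with coaction $\Delta\otimes\id$ and action
\[
h(x\otimes v)=h_1xS^{-1}(h_3)\otimes h_2v.
\]
For a linear map $Z:H\to\End(V)$, put $\widehat Z(x\otimes v)=x_1\otimes Z(x_2)v$.
Convolution of such maps corresponds to composition of operators.
The twist of $I(V)$ is $x\otimes v\mapsto x_1\otimes x_2v$.
The {\it rotation}
\[
A_k(x\otimes v_1\otimes\dots\otimes v_k):=x_1\otimes x_2v_k\otimes v_1\otimes\dots\otimes v_{k-1}
\]
is an automorphism of $I(V^{\otimes k})$, and $A_k^k=\theta$.

\subsection{The Fourier transform}
For a bilinear form $B$ on $H$, put
\begin{align*}
(\Phi B)(h,y)&:=B(\alpha\hits y,S^{-1}(h)),\\
[B](h,y)&:=\lambda\bigl(S(y_3)h_1y_1S^{-1}(h_3)\bigr)B(h_2,y_2).
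\end{align*}
The operator $\Phi$ is a variant of the Fourier transform of Lyubashenko and Majid~\cite{LM94}.
For $Y\in\ZZ$ with dual bases $(u_i)$ and $(u^i)$, put
\[
T_Y(h):=\sum_i\langle u^i,h(u_i)_0\rangle(u_i)_{-1}\in H.
\]
Let $\phi_Y\in\mathcal A$ be the element acting by $m\mapsto T_Y(m_{-1})m_0$.

\begin{lemma}\label{lem:Fourier}
The following identities hold.
\begin{enumerate}
\item If $\widehat Z$ is an endomorphism of $I(V)$, then $F_{I(V),\widehat Z}=[B]$, where $B(h,y)=\Tr_V(hZ(y))$.
\item $\Phi[B]=[B']$, where $B'(h,y)=B(y,S^{-1}(h))$.
\item $(\Phi F_{Y\otimes M})(h\lambda_y)=(\Phi F_M)(h\phi_Y\lambda_y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\lambda$ is a right integral,
\begin{equation}\label{eq:slide}
\lambda(S(y)x_1)x_2=\lambda(S(y_2)x)y_1.
\end{equation}
Hence $h\circ\widehat Z\circ\lambda_y$ sends $x\otimes v$ to
$\lambda(S(y_3)x)\,h_1y_1S^{-1}(h_3)\otimes h_2Z(y_2)v$.
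Taking the trace gives (1).
Next,
\[
(\Phi[B])(h,y)=\lambda\bigl(h_1y_1S^{-1}(h_3)S^{-1}(\alpha\hits y_3)\bigr)B(y_2,S^{-1}(h_2)).
\]
By~\eqref{eq:Nakayama}, we have $\lambda(zS^{-1}(\alpha\hits y))=\lambda(S(y)z)$ for all $z,y\in H$. This gives (2).
Finally, taking the trace over $Y$ first gives
$F_{Y\otimes M}(h,y)=F_M(h_2,S^{-1}(T_Y(h_1))y)$.
Therefore
\[
(\Phi F_{Y\otimes M})(h,y)=(\Phi F_M)(hT_Y(y_1),y_2).
\]
Since $\phi_Y\lambda_y=T_Y(y_1)\lambda_{y_2}$ by~\eqref{eq:slide}, this is (3).
\end{proof}

\begin{definition}
Let $\beta\in\G(H^*)$ have order $d$.
A {\it $\beta$-structure} on a module $V$ is a pair of linear operators $\lop,\rop$ with
\[
\lop^d=\rop^d=\id,\qquad\lop h=(h\hitted\beta)\lop,\qquad\rop h=(\beta\hits h)\rop\qquad(h\in H).
\]
It is {\it commutative} if $\lop\rop=\rop\lop$.
\end{definition}

Every module has a commutative $\varepsilon$-structure.
A simple module $V$ with $\beta\otimes V\cong V\cong V\otimes\beta$ has a $\beta$-structure.
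By Schur's lemma, it is unique up to scalars, and $\lop$ and $\rop$ commute up to a $d$th root of unity.

\begin{lemma}\label{lem:rotation}
Let $V$ have a commutative $\beta$-structure, and put $d=\ord\beta$.
Then $I(V)$ is a direct sum of $d$ submodules $M$ of dimension $n\dim V/d$ with the following property.
For each $k\geq3$,
\[
\Phi F_{M,\theta^{-k}}=F_{I(V^{\otimes k}),A}
\]
for an endomorphism $A$ such that $A^k$ is the product of $\theta$ and an idempotent.
If $d=1$, this holds for all $k\geq1$ with $A=A_k$.
\end{lemma}
\begin{proof}
On $I(V)$ we have $\theta^{-k}=\widehat Z$, where $Z(x)=S(x_1)\cdots S(x_k)$.
For $d=1$, Lemma~\ref{lem:Fourier} shows that both sides equal $[B]$ with $B(h,y)=\chi_V(yh_k\cdots h_1)$.

In general, put $s(x\otimes v)=(\beta\hits x)\otimes\lop^{-1}\rop v$.
The relation $\lop^{-1}\rop h=(\beta\hits h\hitted\beta^{-1})\lop^{-1}\rop$ shows that $s$ is an automorphism of $I(V)$.
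We have $s^d=\id$ and $\Tr(s^j)=0$ for $0<j<d$.
Thus the eigenspaces of $s$ have dimension $n\dim V/d$.
After rescaling $\rop$, it suffices to treat the space $M$ of fixed points.

Define
\[
Z_j(x)=S(x_1)\cdots S(x_{k-2})\,\lop^{-j}S(x_{k-1})\rop^j\,S(x_k).
\]
Since $\lop^{-j}S(x)\rop^j=S(x_1)\beta^j(x_2)\lop^{-j}\rop^j$, we have $\widehat{Z_j}=\theta^{-k}s^j$.
By Lemma~\ref{lem:Fourier}, $\Phi F_{M,\theta^{-k}}=[B]$ with
\[
B(h,y)=\frac1d\sum_{j=0}^{d-1}\Tr_V\bigl(y\,h_k\cdots h_3\,\lop^{-j}h_2\,\rop^jh_1\bigr).
\]
The operator $d^{-1}\sum_j\rop^j\otimes\lop^{-j}$ is an $H$-linear idempotent on $V\otimes V$.
Let $E_i$ be its action on the factors $i$ and $i+1$ of $V^{\otimes k}$.
Lemma~\ref{lem:Fourier}(1) gives $F_{I(V^{\otimes k}),A}=[B]$ for $A=A_kE_1$.
The $E_i$ commute because $\lop\rop=\rop\lop$.
Since $k\geq3$, any two conjugates of $E_1$ by powers of $A_k$ are simultaneously conjugate to a pair $(E_1,E_i)$.
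They therefore commute, and $A^k$ is their product times $\theta$.
\end{proof}

\subsection{Simple projective objects of the center}\label{subsec:projective}
For the rest of this section, we assume that $n$ is odd.

The category $\ZZ$ is the category of modules over the Drinfeld double $D$, a unimodular Hopf algebra of dimension $n^2$.
The group-like elements of $D$ are the pairs $(b,\gamma)\in\G(H)\times\G(H^*)$, acting by $u\mapsto\gamma(u_{-1})bu_0$~\cite{Rad93}.
Conjugation by $(b,\gamma)$ restricts to the map
\begin{equation}\label{eq:conj}
h\longmapsto b(\gamma^{-1}\hits h\hitted\gamma)b^{-1}
\end{equation}
on $H$.
Kauffman and Radford~\cite{KR93} proved that $D$ is ribbon when $n$ and the order of $S^2$ are odd.
This applies by Lemma~\ref{lem:odd}.
Let $\piv=(a,\eta)$ be the pivotal element.
The ribbon twist of $Y\in\ZZ$ is $\theta_Y(u)=u_{-1}\piv u_0$.

For $\piv$, the map~\eqref{eq:conj} is $S^2$.
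This means that the one-dimensional space $\omega$ with action $\eta$ and coaction $a$ is an anti-Yetter--Drinfeld module.
The functor $X\mapsto X\otimes\omega$ is an equivalence from $\ZZ$ to the category of $\mathcal A$-modules.
Under it, $\theta$ corresponds to $\eta(a)\theta_X$.
Moreover, $\phi_Y$ corresponds to the right partial trace of the double braiding of $X\otimes Y$.
Thus $Y\mapsto\phi_Y$ embeds the commutative ring $K(D)\otimes\C$ in the center of $\mathcal A$.

The eigenvalues of the Drinfeld element of $D$ are roots of unity~\cite{EG02}, and hence so are those of $\theta$.
Applied to $I(H)$, this shows that $\id_H$ is quasi-unipotent in the convolution algebra $\End(H)$.
The same holds for $\id_D$, since $\dim D$ is odd.

Let $K_0$ be the Grothendieck group of projective objects of $\ZZ$.
It is a module over $K(D)$ and a commutative ring without unit.
Put $\nu_1(P)=\dim\Hom(P,\kk)=\dim\Hom(\kk,P)$.
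The pairing $(P,Y)\mapsto\nu_1(PY)$ of $K_0$ with $K(D)$ is perfect.
By a {\it character} of $K(D)$ we mean a ring homomorphism $\chi:K(D)\to\C$.
Define
\[
R_\chi:=\sum_{Y\text{ simple}}\chi(Y)P(Y^*)\in K_0\otimes\C,\qquad c_\chi:=\chi(R_\chi).
\]
Then $\nu_1(R_\chi Y)=\chi(Y)$, and hence $YR_\chi=\chi(Y)R_\chi$.
The {\it codegree} $c_\chi$ is an algebraic integer.
Since $|\chi(Y)|\leq\dim Y$, we have $|c_\chi|\leq n^2=c_{\dim}$.

The next proposition is close to results of Cohen and Westreich~\cite{CW08} and of Gainutdinov and Runkel~\cite{GR20}.

\begin{proposition}\label{prp:codegree}
Let $\chi$ be a character that does not vanish on $K_0$.
There is a unique simple object $X_\chi\in\ZZ$ on which every $\phi_Y$ acts by $\chi(Y)$, and it is projective.
The object $\St:=X_{\dim}$ is self-dual, and
\[
c_\chi=\Bigl(\frac{n\,\chi(\St)}{\dim X_\chi}\Bigr)^2\neq0.
\]
\end{proposition}
\begin{proof}
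Such a simple object $X$ exists because $Y\mapsto\phi_Y$ is injective.
Take a projective $P$ with $\chi(P)\neq0$.
Then $\phi_P$ is invertible on $X$ and factors through $X\otimes P\otimes P^*$, so $X$ is projective.

By~\cite{BBG21}, the projective modules over a unimodular pivotal Hopf algebra carry a non-degenerate right modified trace $\mt$.
In particular, $\mt(X):=\mt_X(\id)\neq0$.
Cyclicity and the partial trace property give
\begin{equation}\label{eq:symmetry}
\mt_P(\phi_{P'})=\mt_{P'}(\phi_P)
\end{equation}
for projective $P,P'$.
They also give $\mt_P(f\phi_{P'})=0$ for nilpotent $f\in\End(P)$, because a partial trace over $P$ can be computed on the layers of the filtration by the images of the powers of $f$.
Suppose that $X'$ also has character $\chi$, and put $z=\phi_X/\mt(X)-\phi_{X'}/\mt(X')$.
Then $\mt_P(fz)=0$ for every indecomposable projective $P$ and every $f\in\End(P)$.
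Thus $z=0$ and $X\cong X'$.

Since $\ZZ$ is ribbon, $X^*$ has character $Y\mapsto\chi(Y^*)$. Hence $\St^*\cong\St$.
The element $\phi_{R_\chi}$ acts by $c_\chi$ on $X$ and by zero on the other blocks.
Applying~\eqref{eq:symmetry} to $(R_{\dim},R_\chi)$ and to $(X,\St)$ gives
\[
c_\chi(\dim X)\mt(X)=n^2\chi(\St)\mt(\St),\qquad\chi(\St)\mt(X)=(\dim X)\mt(\St).
\]
The formula for $c_\chi$ follows.
\end{proof}

\begin{lemma}\label{lem:St}
The module $\St\otimes\omega$ is the image of the idempotent endomorphism $x\mapsto\rho_H\hits x$ of $I(\kk)=H$.
In particular, $\dim\St=\dim H^*\rho_H$, and $\theta=\id$ on $\St\otimes\omega$.
\end{lemma}
\begin{proof}
A comodule endomorphism $f$ of $H$ is given by $x\mapsto(\varepsilon\circ f)\hits x$.
Hence $\phi_Y$ acts on $I(\kk)$ by $x\mapsto\chi_Y\hits x$.
It therefore acts by $\dim Y$ on $\rho_H\hits H$, which is thus a multiple of $\St\otimes\omega$.
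The coinvariants of $\rho_H\hits H$ are spanned by $1$, so the multiplicity is one.
\end{proof}

For $\chi$ as in Proposition~\ref{prp:codegree}, put
\[
\mu_\chi:=\frac{\dim X_\chi}{n\,\chi(\St)},\quad\text{so that}\quad\mu_\chi^2=\frac1{c_\chi}\quad\text{and}\quad\mu_{\dim}=\frac1n.
\]
For an anti-Yetter--Drinfeld module $M$ and an integer $k$, put
\[
M_{(k)}:=\sum_{Y\text{ simple}}\theta_{Y\otimes\omega}^{-k}\,[M:Y\otimes\omega]\,Y\in K(D)\otimes\C.
\]

\begin{proposition}\label{prp:integral}
For $M$, $k$, and $A$ as in Lemma~\ref{lem:rotation}, we have
\[
\mu_\chi\,\chi(M_{(k)})=\Tr\bigl(A\mid\Hom(X_\chi\otimes\omega,I(V^{\otimes k}))\bigr).
\]
In particular, this number is an algebraic integer.
\end{proposition}
\begin{proof}
Let $f\in\mathcal A$ be the central idempotent belonging to $X_\chi\otimes\omega$.
For a linear form $F$ on $\mathcal A$, put $\langle F\rangle=F(f)/\dim X_\chi$.
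By Lemma~\ref{lem:Fourier}(3),
\[
\langle\Phi F_{Y\otimes\omega}\rangle=\chi(Y)\langle\Phi F_\omega\rangle.
\]
Lemmas~\ref{lem:St} and~\ref{lem:Fourier} give $\Phi F_{\St\otimes\omega}=n^{-1}F_{I(H)}$.
By adjunction, $\langle F_{I(H)}\rangle=\dim X_\chi$.
Taking $Y=\St$, we find $\langle\Phi F_\omega\rangle=\mu_\chi$.
Thus $\mu_\chi\chi(M_{(k)})=\langle\Phi F_{M,\theta^{-k}}\rangle$, and Lemma~\ref{lem:rotation} gives the formula.
The nonzero eigenvalues of $A$ are roots of unity.
\end{proof}

\subsection{Arithmetic of the codegrees}
The next proof uses the indicators of~\cite{KMN12}, together with a reduction modulo large primes in the manner of Zalesskii~\cite{Zal72}.

\begin{proposition}\label{prp:dnumber}
If $\chi$ does not vanish on $K_0$, then every Galois conjugate of $c_\chi$ is the product of $c_\chi$ and an algebraic unit.
\end{proposition}
\begin{proof}
For a projective $D$-module $P$ and $k\geq1$, let $\nu_k(P)$ be the trace of the operator
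\[
u_1\otimes\dots\otimes u_k\longmapsto u_2\otimes\dots\otimes u_k\otimes\piv^{-1}u_1
\]
on the $D$-invariants of $P^{\otimes k}$.
The $k$th power of this operator is the identity, so $\nu_k(P)$ is an algebraic integer.
It is additive in $P$.
Let $\Lambda'$ and $\lambda'$ be a left integral of $D$ and a right integral of $D^*$ with $\lambda'(\Lambda')=1$.
The invariants of $D^{\otimes k}$ are identified with $D^{\otimes(k-1)}$ by the mutually inverse maps $\lambda'\otimes\id$ and $u\mapsto\Lambda'(1\otimes u)$.
For an idempotent $f\in D$, this gives
\[
\nu_k(Df)=\lambda'(\Lambda'_2\cdots\Lambda'_k\,\piv^{-1}\Lambda'_1f).
\]
Now consider the idempotent $x=R_\chi/c_\chi$ of $K_0\otimes\C$.
Since $\id_D$ is quasi-unipotent under convolution, there are an integer $N$ and polynomials $f_i$, for $i\in\Z/N\Z$, with $\nu_k(x)=f_k(k)$ for all $k\geq1$.
Choose a Galois number field $E$ containing $\zeta_N$, the values of $\chi$, the numbers $\nu_k(P)$, and the coefficients of the $f_i$.

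Let $\ell$ be a prime.
The $\ell$th power of the above operator for $(P,k\ell)$ is the operator for $(P^{\otimes\ell},k)$.
Hence $\nu_k(P^{\otimes\ell})\equiv\nu_{k\ell}(P)^\ell\pmod\ell$.
Since $K_0$ is commutative, for all large $\ell$ we obtain
\[
\nu_k(x)=\nu_k(x^\ell)\equiv\nu_{k\ell}(x)^\ell\equiv f_{k\ell}(0)^\ell\pmod\ell.
\]
Let $\sigma\in\mathrm{Gal}(E/\Q)$, and choose $j\geq1$ with $\sigma(\zeta_N)=\zeta_N^j$.
By Chebotarev's theorem, $\sigma$ is the Frobenius element of infinitely many primes of $E$.
Therefore $\nu_k(x)=\sigma(f_{kj}(0))$.
The case $\sigma=\id$ shows that $f_k(0)=\nu_k(x)$ for all $k$.
It follows that $c_\chi^{-1}=\nu_1(x)=\sigma(\nu_j(x))$, that is,
\[
\sigma(c_\chi)/c_\chi=\sigma(\nu_j(R_\chi)).
\]
This is an algebraic integer of norm $1$.
\end{proof}

Let $p$ be a prime.
Fix an isomorphism $\C\cong\overline{\Q}_p$, with valuation $v_p$ normalized by $v_p(p)=1$.
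Let $\BB$ be the set of characters $\chi$ such that $v_p(\chi(Y)-\dim Y)>0$ for all $Y\in\ZZ$.

\begin{proposition}\label{prp:block}
Suppose that $p\nmid\dim\St$. Then no $\chi\in\BB$ vanishes on $K_0$, and
\[
\sum_{\chi\in\BB}\frac{\chi(Y)}{c_\chi}=0
\]
for every simple $Y\in\ZZ$ such that $p$ divides the order of $\theta_Y$.
\end{proposition}
\begin{proof}
The set $\BB$ consists of the characters of one local factor of $K(D)\otimes\Z_p$.
The class of $\St$ is a unit in this factor, which proves the first claim.
Let $y$ be its inverse there, and put $x=y\cdot\St\in K_0\otimes\Z_p$.
By Proposition~\ref{prp:codegree}, the factor is reduced.
The corresponding summand of $K_0\otimes\C$ is therefore spanned by the $R_\chi$ with $\chi\in\BB$.
Since $\chi(x)=1$ for these $\chi$, we have $x=\sum_{\chi\in\BB}R_\chi/c_\chi$, and $x$ is an idempotent.

Choose a projective object $P$ whose class is congruent to $x$ modulo $p$, and put $k=p^r$.
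Then $P^k\to x$ as $r\to\infty$, so
\[
\dim\Hom(P^{\otimes k},Y^*)=\nu_1(P^kY)\longrightarrow\sum_{\chi\in\BB}\chi(Y)/c_\chi.
\]
Let $c$ denote the braiding.
The $k$th power of $c_{P,P^{\otimes(k-1)}}\circ(\theta_P\otimes\id)$ is the twist of $P^{\otimes k}$.
It acts on $\Hom(P^{\otimes k},Y^*)$ by the scalar $\theta_{Y^*}=\theta_Y$.
All these operators are defined over one finitely generated field, so the limit is zero by Lemma~\ref{lem:Galois}.
\end{proof}

\section{Classification in dimension \texorpdfstring{$pq^2$}{pq2}}\label{sec:class}
The case $p=2$ of the main theorem is~\cite[Theorem~I]{HN09}.
It remains to derive a contradiction from the following assumption, which is in force throughout this section.

\begin{assumption}\label{ass}
The prime $p$ is odd, $H$ is non-semisimple of dimension $n=pq^2$, and neither $H$ nor $H^*$ is pointed.
\end{assumption}

The assumption is symmetric in $H$ and $H^*$.
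By~\eqref{eq:S4} and Lemma~\ref{lem:odd}, the order of $S^2$ has the form $p^iq^j$.
We use the following known results.
\begin{itemize}
\item Hopf algebras of dimension $p$, $q$, or $pq$ are group algebras or their duals~\cite{Zhu94,Ng05,ZLY26}. A non-semisimple Hopf algebra of dimension $q^2$ is a Taft algebra~\cite{Ng02}.
\item A non-semisimple Hopf algebra of dimension $4p$ with more than two group-like elements is pointed~\cite[Theorem~I]{CN11}.
\item A multiset of $p^iq^j$th roots of unity with sum zero is a union of cosets of the group of $p$th roots of unity and cosets of the group of $q$th roots of unity~\cite{LL00}. If it has exactly $p$ or $q$ elements, it is therefore a single coset, and no nonempty proper part of it has sum zero.
\end{itemize}

\subsection{Group-like elements}
\begin{lemma}\label{lem:Taft}
Let $\pi:H\to T$ be a Hopf algebra surjection onto a Taft algebra.
If the action of $H$ on $P(\kk)$ factors through $\pi$, then $\pi(g)\neq1$.
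\end{lemma}
\begin{proof}
The module $P(\kk)$ is also the projective cover of $\kk$ over $T$.
Comparing socles gives $\alpha=\alpha_T\circ\pi$.
By~\eqref{eq:S4} for $H$ and for $T$, the elements $\pi(g)$ and $g_T$ induce the same inner automorphism of $T$.
The element $g_T$ is not central.
\end{proof}

\begin{proposition}\label{prp:grouplike}
The following statements hold for $H$, and hence for $H^*$.
\begin{enumerate}
\item The order of $\G(H)$ is $1$, $p$, or $q$.
\item The only central group-like element of $H$ is $1$.
\item We have $g^q=1$, and the order of $S^2$ is a power of $q$.
\item If $b\in\G(H)$ and $\gamma\in\G(H^*)$ have order $q$, then $\gamma(b)\neq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Otherwise $He_{\G(H)}$ has dimension $p$ or $q$.
It contains $H\rho_{H^*}$, and $S^2$ has trace zero on both spaces.
They must then coincide, so $\rho_{H^*}=e_{\G(H)}$.
This means that $H$ is pointed.

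Before proving (2) and (3), suppose that $\Gamma\subset\G(H)$ has order $p$ and that $e_\Gamma$ is central.
The quotient Hopf algebra $H/H(1-e_\Gamma)$ has dimension $q^2$.
As an algebra, it is a direct factor of $H$ containing the block of $\kk$.
It is thus a Taft algebra, and Lemma~\ref{lem:Taft} gives $g\notin\Gamma$.
This contradicts (1), so there is no such $\Gamma$.

(2) We have just excluded central elements of order $p$.
A central element of order $q$ would in the same way give a non-semisimple quotient of dimension $pq$.

(3) For $q=2$, both groups have order at most $2$, and~\eqref{eq:S4} gives the claim.
Let $q$ be odd.
By~\eqref{eq:S4} and Lemma~\ref{lem:odd}, it suffices to show that $\Gamma=\langle g\rangle$ cannot have order $p$.
Suppose that it does.
If $|\G(H^*)|\neq q$, then $S^2$ has $p$-power order.
This is impossible, since it has trace zero on the $q^2$-dimensional space $He_\Gamma$.

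Thus there is $\gamma\in\G(H^*)$ of order $q$.
By Lemma~\ref{lem:trace}(3), $He_\Gamma$ is the sum of $q$ eigenspaces of $x\mapsto x\hitted\gamma$, each of dimension $q$.
On each of them, the eigenvalues of $S^2$ form a coset of the $q$th roots of unity.
Hence $S^{4q}$ is a scalar on each, and by~\eqref{eq:S4} it is left multiplication by $g^q$.
The powers of $\gamma$ are linearly independent on $He_\Gamma$, so the counit is nonzero on each eigenspace.
All the scalars are therefore $1$.
It follows that $He_\Gamma=e_\Gamma H$, so $e_\Gamma$ is central, which we have excluded.

(4) Otherwise $S^2$ has trace zero on a space of dimension $p$, by Lemma~\ref{lem:trace}(3). This contradicts (3).
\end{proof}

If $q$ is odd, then $S^4\neq\id$ by Lemma~\ref{lem:odd}.
After replacing $H$ by $H^*$ if necessary, we are therefore in one of two cases.
\begin{enumerate}
\item[(I)] $G:=\G(H^*)$ has order $q$. We denote a generator by $\beta$.
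\item[(II)] $q=2$, and both $G:=\G(H^*)$ and $\G(H)$ are trivial.
\end{enumerate}
In case (I), we call a simple module $V$ {\it fixed} if $\beta\otimes V\cong V\cong V\otimes\beta$.

\subsection{Counting double cosets}
This subsection adapts the argument of~\cite{ZLY26}.
The group $G\times G$ acts on the simple modules by tensoring on both sides.
We call its orbits {\it double cosets}, and denote their number by $m$.
Put $e=e_G$ and $\EE=e\,K(H)[1/q]\,e$.
The elements $eVe/\dim V$, one for each double coset, form a basis of $\EE\otimes\Q$.
Right multiplication by a basis element has a stochastic matrix in this basis.

\begin{lemma}\label{lem:local}
Every $x\in\EE\otimes\Z_p$ is congruent to $(\dim x)e$ modulo the Jacobson radical.
\end{lemma}
\begin{proof}
The dimension defines a direct factor $\mathbb F_p$ of the semisimple quotient of $\EE\otimes\Z_p$.
Its identity element is fixed by the antipode, whose order is prime to $p$.
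Average a lift of this element over the powers of the antipode, and take the limit of its $p^r$th powers.
We obtain an idempotent lift $f$ with $S(f)=f$.
It suffices to prove that $f=e$.

The number $\dim H^*f=n\tau(f)$ is divisible by $p$.
By Lemma~\ref{lem:trace}(2), it is also divisible by $q$.
In case (I), $\dim H^*e=pq$, and so $f=e$.

In case (II), we have $S^4=\id$, $S(\Lambda)=\Lambda$, and $\Lambda(xy)=\Lambda(S^2(y)x)$ for $x,y\in H^*$.
The form $(x,y)=\Lambda(S(x)y)$ on $H^*f$ is therefore non-degenerate and satisfies $(y,x)=(x,S^2(y))$.
It restricts to a symplectic form on the $(-1)$-eigenspace of $S^2$.
Since $S^2$ has trace zero, $4$ divides $\dim H^*f$. Hence $f=1=e$.
\end{proof}

Let $\Tr_\EE(x)$ be the trace of right multiplication by $x$ on $\EE\otimes\Q$.
For a simple module $V$, put
\[
\delta(V):=\frac{m\dim V-\Tr_\EE(eVe)}{p}.
\]
This number and $\dim P(V)$ depend only on the double coset $\mathcal O$ of $V$.
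Define the {\it weight} of $\mathcal O$ by $w(\mathcal O)=|\mathcal O|\,\delta(V)\dim P(V)$.

\begin{proposition}\label{prp:count}
We have
\[
\sum_{\mathcal O\neq G}w(\mathcal O)=(m-1)q^2.
\]
Let $V\in\mathcal O\neq G$.
If $|\mathcal O|>1$, then $|\mathcal O|\,\delta(V)\geq q$.
If $|\mathcal O|=1$, then $\delta(V)\geq1$.
If $V$ is fixed and its $\beta$-structure is not commutative, then $\delta(V)\geq q$.
\end{proposition}
\begin{proof}
Since $\Tr_\EE(\rho_H)=1$, we have $\sum_V\delta(V)\dim P(V)=(m-1)n/p$.
The terms with $V\in G$ vanish, and the formula follows.

For $V\notin G$, the diagonal entries of the matrix of $eVe$ are at most $\dim V$, and the entry at $e$ is zero.
Hence $\delta(V)>0$.
By Lemma~\ref{lem:local}, the rational number $\delta(V)$ is $p$-integral.
The eigenvalues of $q\cdot eVe$ are algebraic integers, so $q\delta(V)\in\Z$.
If $|\mathcal O|\leq q$, then $eVe$ equals $eV$ or $Ve$.
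Its eigenvalues are then algebraic integers, so $\delta(V)\in\Z$.

Finally, suppose that $V$ is fixed and $\lop\rop\neq\rop\lop$.
The operator $\lop\otimes\id$ cyclically permutes the $q$ eigenspaces of the module automorphism $\rop\otimes\lop^{-1}$ of $V\otimes V$.
If $U$ is one of them, then $V\otimes V\cong\bigoplus_j\beta^j\otimes U$.
Thus $V^2=q\cdot eU$, and the squares of the eigenvalues of $V$ are divisible by $q$.
Hence $q$ divides $\Tr_\EE(V)$.
It also divides $\dim V$, and so it divides $\delta(V)$.
\end{proof}

\subsection{A lower bound for the dimensions of simple modules}
In this subsection $q$ is odd, so we are in case (I) and Section~\ref{sec:center} applies.
By Lemmas~\ref{lem:St} and~\ref{lem:trace}(2), $\dim\St=\dim H^*\rho_H$ is a multiple of $q$.
It is smaller than $\dim H^*e=pq$, because $H^*$ is not pointed.
Therefore
\[
p\nmid\dim\St.
\]

\begin{lemma}\label{lem:valuation}
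Let $\chi\in\BB$ with $\chi\neq\dim$.
Then $v(n\mu_\chi)>0$ for every valuation $v$ of $\overline\Q$ above $q$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prp:codegree}, $v_p(c_\chi)=2-2v_p(\dim X_\chi)$, which is $0$ or $2$.
The characters $\chi$ and $\dim$ take the values $1$ and $0$ on $R_\chi/c_\chi$.
Since they are congruent, this element is not $p$-integral. Hence $v_p(c_\chi)=2$.

Suppose that $v(c_\chi)\geq v(n^2)$.
By Proposition~\ref{prp:dnumber}, $c_\chi/n^2$ is then a nonzero algebraic integer.
Its conjugates have absolute value at most $1$, since the conjugates of $c_\chi$ are again codegrees.
Thus $|c_\chi|=n^2$.
By the definition of $c_\chi$, it follows that $\chi(Y)=z_Y\dim Y$ for all simple $Y$, where $|z_Y|=1$ and $z_Y$ is constant on each block.
Since $\chi$ is multiplicative, $z_{Y''}=z_Yz_{Y'}$ for every composition factor $Y''$ of $Y\otimes Y'$.
The scalars $z_Y$ therefore define a central group-like element $z=(b,\gamma)\neq1$ of $D$.

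By Proposition~\ref{prp:grouplike}(2), applied to $z$ and $z^q$, both $b$ and $\gamma$ have order $q$.
Hence $\gamma(b)$ is a primitive $q$th root of unity.
The map~\eqref{eq:conj} is the identity, so there is a one-dimensional object $Y\in\ZZ$ with action $\gamma$ and coaction $b$.
Then $\chi(Y)=\gamma(b)^2$ is not congruent to $1$.
This contradicts $\chi\in\BB$.
\end{proof}

We say that a module $V$ is {\it $p$-regular} if the eigenvalues of $\theta$ on $I(V)$ have order prime to $p$.

\begin{lemma}\label{lem:regular}
A module $V$ is $p$-regular if $\dim V<q/2$.
It is also $p$-regular if it has a commutative $\beta$-structure and $\dim V<q^2/2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rotation} with $d=1$ or $d=q$, respectively, and let $M$ be one of the summands.
In both cases $\dim M/n<q/2$.
Choose $N\geq3$ such that all eigenvalues of $\theta$ are $N$th roots of unity, and write $N=p^iN'$ with $p\nmid N'$.
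Choose $k\geq3$ with $k\equiv1\pmod{p^i}$ and $k\equiv0\pmod{N'}$.

Since $\eta(a)^q=1$, the element $y=M_{(N)}-M_{(k)}$ is a combination of simple objects $Y$ such that $p$ divides the order of $\theta_Y$.
Proposition~\ref{prp:block} gives
\[
u:=\frac{\dim M-\Tr(\theta^{-k}\mid M)}{n}=\frac{\dim y}{n}
=-\sum_{\chi\in\BB,\ \chi\neq\dim}(n\mu_\chi)\cdot\mu_\chi\chi(y).
\]
By Proposition~\ref{prp:integral}, $u$ and all the numbers $\mu_\chi\chi(y)$ are algebraic integers.
By Lemma~\ref{lem:valuation}, $u$ has positive valuation at every prime above $q$.
It lies in $\Q(\zeta_{p^i})$, where $q$ is unramified, so $u/q$ is an algebraic integer.
On the other hand, every conjugate of $u$ has absolute value at most $2\dim M/n<q$.
Hence $u=0$, and all eigenvalues of $\theta^k$ on $M$ equal $1$.
\end{proof}

\begin{proposition}\label{prp:lower}
Every simple module $V\notin G$ satisfies $\dim V>q/2$.
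If $V$ is fixed and its $\beta$-structure is commutative, then $\dim V>q^2/2$.
\end{proposition}
\begin{proof}
Suppose that $V$ violates one of these inequalities.
By Lemma~\ref{lem:regular}, all the modules $U=V\otimes\beta^j$ are $p$-regular.
With $N'$ as above, let $k$ be a large power of $p$ such that $k\equiv1\pmod{N'}$.
For any module $W$, the trace of $\theta$ on $I(W)$ is the integer $n\tau(W)$, and hence so is the trace of $\theta^{-1}$.
Proposition~\ref{prp:integral} for $\chi=\dim$ now gives
\begin{gather*}
\tau(W)=\dim\Hom(\St\otimes\omega,I(W)),\\
\tau(U)=\tfrac1n\Tr(\theta^{-k}\mid I(U))=\Tr\bigl(A_k\mid\Hom(\St\otimes\omega,I(U^{\otimes k}))\bigr).
\end{gather*}
On the last space $A_k^k=\id$, by Lemma~\ref{lem:St}.
Therefore $\tau(U)\equiv\tau(U^k)\pmod p$.

Put $x=\sum_jV\beta^j=qVe$.
Since $\tau$ is a trace function and $k$ is a power of $p$,
\[
\tau(x)\equiv\sum_j\tau\bigl((V\beta^j)^k\bigr)\equiv\tau(x^k)=\tau\bigl((exe)^k\bigr)\equiv(q\dim V)^k\tau(e)\equiv\dim V\pmod p.
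\]
Here we used Lemma~\ref{lem:local} and $\tau(e)=1/q$.
The integer $\tau(x)\geq0$ is the average of the eigenvalues of $eVe$ on $H^*e$.
These are not all equal to $\dim V$, since $\delta(V)>0$.
Thus $\dim V-\tau(x)$ is a positive multiple of $p$, and $\dim V\geq p$.

If $V$ is fixed, then $q$ divides both $\dim V$ and $\tau(x)=q\tau(V)$.
Hence $\dim V\geq pq$, which is impossible.

It remains to treat the case $\dim V<q/2$.
Here neither $\beta\otimes V$ nor $V\otimes\beta$ is isomorphic to $V$.
Let $\mathcal O$ be the double coset of $V$.
If $|\mathcal O|=q$, then $\beta\otimes V\cong V\otimes\beta^j$ for some $j$, so $P(V)\otimes P(V)^*$ is invariant under conjugation by $\beta$.
By~\eqref{eq:conj} for $\piv$, it is then isomorphic to its double dual, and $q\mid\dim P(V)$ by Lemma~\ref{lem:trace}(4).
Thus $|\mathcal O|\dim P(V)\geq q^2$, whether $|\mathcal O|$ is $q$ or $q^2$.
Since $|\mathcal O|\dim V\dim P(V)<n$, we get $\dim V<p$, a contradiction.
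\end{proof}

\subsection{Fixed modules}
We now allow $q=2$ again, and assume that we are in case (I).

\begin{lemma}\label{lem:fixed}
Let $V$ be a fixed simple module with a commutative $\beta$-structure.
\begin{enumerate}
\item If $V$ is projective, or if $q=2$ and $V^{**}\cong V$, then $\beta(g)=1$.
\item If $q$ is odd, then $\dim P(V)\geq q^2$, with equality only if $V$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In both cases $V^{**}\cong V$, so there is $u\in GL(V)$ with $uhu^{-1}=S^2(h)$ on $V$.
By Schur's lemma, $u$ commutes with $\rop$ up to a $q$th root of unity.
If $q=2$, then $u^2$ commutes with $\rop$.
If $V$ is projective, then $\lambda$ restricts to $\Tr(u'\,\cdot\,)$ on the block $\End(V)$, where $u'$ is a scalar multiple of $(u\lop^i)^{\pm1}$ for some $i$, by~\eqref{eq:Nakayama}.
Since $\lambda(\beta\hits h)=\lambda(h)$, the operator $\rop$ commutes with $u'$, and again with $u^2$.
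By~\eqref{eq:S4}, $u^2$ is a scalar multiple of $g\,\lop^{-j}\rop^j$ for some $j$.
Hence $g$ commutes with $\rop$, that is, $\beta(g)=1$.

(2) If $V$ is not projective, then $\dim P(V)>q^2$ by~\eqref{eq:dichotomy} and Proposition~\ref{prp:lower}.
Suppose that $V$ is projective.
By (1) and Proposition~\ref{prp:grouplike}, $g=1$.
Hence $S^2(h)=\beta^j\hits h\hitted\beta^{-j}$ for some $j\not\equiv0\pmod q$.
Apply Lemma~\ref{lem:trace}(1), taking for $h$ the identity element of the block $\End(V)$.
The trace of conjugation by an operator $f$ of finite order is $|\Tr f|^2$.
We obtain $\Tr(\lop^i\rop^j)=\Tr(\lop^j\rop^i)=0$ for all $i$.
By Galois conjugation, $\Tr(\lop^i\rop^{i'})=0$ whenever $(i,i')\not\equiv(0,0)\pmod q$.
Thus $q^2$ divides $\dim V$.
\end{proof}

\begin{lemma}\label{lem:end}
Suppose that all composition factors of $P(\kk)$ lie in $G$.
Then $\dim P(\kk)=q$, $\beta(g)\neq1$, and $H$ has no simple projective module of dimension $q$.
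\end{lemma}
\begin{proof}
The modules with all composition factors in $G$ are the modules over a quotient Hopf algebra $T$.
It is not semisimple, and $T\neq H$ because $T^*$ is pointed.
Hence $T$ is a Taft algebra.
Each $P(\gamma)$ with $\gamma\in G$ thus has class $qe$ in $K(H)$.
We also have $\alpha\neq\varepsilon$, and $\beta(g)\neq1$ by Lemma~\ref{lem:Taft}.

Suppose that $V$ is simple and projective of dimension $q$.
We first show that $V$ can be chosen with $V\otimes\beta\cong V$.
The projective module $V^*\otimes V$ contains $P(\gamma)$ with multiplicity $\dim\Hom(V,V\otimes\gamma)\leq1$.
If it has no other indecomposable summands, then $V\otimes\beta\cong V$.
Otherwise, let $P(U)$ be a summand with $U\notin G$.
By Proposition~\ref{prp:lower}, \eqref{eq:dichotomy}, and Lemma~\ref{lem:trace}(4), we have
\begin{equation}\label{eq:P}
\dim P(U)\geq q\ \text{ for all }U\notin G,\ \text{ with equality only if }U\text{ is projective}.
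\end{equation}
For $q=2$, this holds simply because $\dim U\geq2$.

We claim that our summand has dimension $q$.
This is clear for $q=2$.
For odd $q$, Proposition~\ref{prp:count}, \eqref{eq:P}, and Lemma~\ref{lem:fixed} show that $w(\mathcal O)\geq q^2$ for all $\mathcal O\neq G$, with equality only for projective modules of dimension $q$.
By the sum formula, equality always holds, and the claim follows.

By~\eqref{eq:dichotomy}, $V^*\otimes V$ is isomorphic to its double dual.
It has fewer than $q$ summands other than $P(\kk)$, so $U^{**}\cong U$.
Now~\eqref{eq:dichotomy} gives $\alpha\otimes U\cong U$, and we replace $V$ by $U^*$.

We may thus assume that $V\otimes\beta\cong V$.
Then $V^*\otimes V\cong\bigoplus_\gamma P(\gamma)$, so $V^*V=q^2e$ and $VV^*V=q^2V$ in $K(H)$.
The projective module $V\otimes V^*$ contains the injective hull of $\kk$, and hence has $\beta$ as a composition factor.
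It follows that $V$ is fixed.
Thus $V/q$ and $V^*/q$ are mutually inverse basis elements of $\EE\otimes\Q$.
A stochastic matrix with a stochastic inverse is a permutation matrix.
Hence $V/q$ has finite order $r>1$, and its powers are basis elements.
In other words, the composition factors of $V^{\otimes i}$ form one double coset $\mathcal O_i$ for each $i\geq1$, and $\mathcal O_i=\mathcal O_j$ exactly when $i\equiv j\pmod r$.

The modules with composition factors in these double cosets are the modules over a quotient Hopf algebra larger than $T$, which must be $H$.
For $U\in\mathcal O_i$, the module $P(U)$ is a summand of $U\otimes P(\kk)$, so its composition factors lie in $\mathcal O_i$.
The scalars $\zeta_r^i$ therefore define a central group-like element of $H$ of order $r$.
This contradicts Proposition~\ref{prp:grouplike}(2).
\end{proof}

\subsection{Proof of the main theorem}
We use the following observation in both cases.
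If $P(\kk)$ has a composition factor $V\notin G$, then there is a nonzero map $P(V)\to P(\kk)$.
Its image contains the socle of $P(\kk)$, so $P(V)$ has a composition factor in $G$.

\subsubsection{Case \textup{(I)}}
Note that~\eqref{eq:P} was proved without the hypothesis of Lemma~\ref{lem:end}.

If $q=2$, there is no fixed projective simple module $V$ of dimension $2$.
Otherwise $V^*\otimes V\cong P(\kk)\oplus P(\beta)$, so $\dim P(\kk)=2$, contrary to Lemma~\ref{lem:end}.
Fixed modules have even dimension, so $\dim P(V)\geq4$ for every fixed $V$ when $q=2$.

By this remark, \eqref{eq:P}, Lemma~\ref{lem:fixed}(2), and the inequalities in Proposition~\ref{prp:count}, we have $w(\mathcal O)\geq q^2$ for every $\mathcal O\neq G$.
The sum formula forces equality throughout.
Every simple module $V\notin G$ is therefore of one of the following types.
\begin{enumerate}
\item[(a)] $V$ is projective of dimension $q$.
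\item[(b)] $V$ is projective of dimension $q^2$ and has a commutative $\beta$-structure.
\item[(c)] $q=2$, $\dim V=2$, $\dim P(V)=4$, and $V$ has a commutative $\beta$-structure.
\end{enumerate}
In none of these cases does $P(V)$ have a composition factor in $G$.
Hence Lemma~\ref{lem:end} applies.
It excludes type (a), and it gives $\dim P(\kk)=q$ and $\beta(g)\neq1$.
For type (c), we then have $P(V)\cong V\otimes P(\kk)$.
Its socle is $V$, so $V^{**}\cong V$.
Lemma~\ref{lem:fixed}(1) now excludes types (b) and (c).
Thus all simple modules are one-dimensional, contrary to Assumption~\ref{ass}.

\subsubsection{Case \textup{(II)}}
A finite-dimensional Hopf algebra in characteristic zero has no nonzero primitive elements, so $\mathrm{Ext}^1(\kk,\kk)=0$.
Hence $P(\kk)$ has a composition factor $U\neq\kk$, and $\dim P(U)\geq2\dim U+1>4$.
By Proposition~\ref{prp:count}, some simple module $V\neq\kk$ has $\dim P(V)<4$.
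By~\eqref{eq:dichotomy} and Lemma~\ref{lem:trace}(4), it is projective of dimension $2$.
Since $P(\kk)$ is a summand of $V^*\otimes V$, its composition factors are $\kk$, $U$, and $\kk$, and $\dim U=2$.
As $P(\kk)$ is self-dual, so is $U$.

The coefficients of $U$ span a four-dimensional simple subcoalgebra of $H^*$ stable under the antipode.
Every Hopf algebra of dimension $2$, $4$, $p$, or $2p$ has a non-trivial group-like element, so this subcoalgebra generates $H^*$.
By~\cite[Proposition~1.3]{Nat02}, a non-semisimple Hopf algebra generated by such a subcoalgebra has a quotient whose dual is pointed and non-semisimple.
Hence $\G(H)\neq\{1\}$, a contradiction.
This completes the proof of the main theorem. \qed

\section{The non-semisimple classes and their duals}\label{sec:list}
Fix a primitive $p$th root of unity $\zeta\in\kk$.
For a primitive $q$th root of unity $\xi$ and $1\leq i\leq4$, let $\mathcal H^{(i)}(\xi)$ be the Hopf algebra generated by commuting group-like elements $b$ and $c$ and an element $x$, subject to
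\[
b^p=c^q=1,\qquad cx=\xi xc,
\]
and the relations in Table~\ref{tab:list}.

\begin{table}[H]
\centering
\caption{Non-semisimple pointed Hopf algebras of dimension $pq^2$}
\label{tab:list}
\begin{tabular}{@{}ccccc@{}}
\toprule
Class & $bxb^{-1}$ & $x^q$ & $\Delta(x)$ & Dual\\
\midrule
$\mathcal H^{(1)}(\xi)$ & $x$ & $0$ & $x\otimes1+c\otimes x$ & self-dual\\
$\mathcal H^{(2)}(\xi)$ & $x$ & $0$ & $x\otimes1+bc\otimes x$ & $\mathcal H^{(3)}(\xi)$\\
$\mathcal H^{(3)}(\xi)$ & $\zeta x$ & $0$ & $x\otimes1+c\otimes x$ & $\mathcal H^{(2)}(\xi)$\\
$\mathcal H^{(4)}(\xi)$ & $x$ & $1-b^q$ & $x\otimes1+bc\otimes x$ & not pointed\\
\bottomrule
\end{tabular}
\end{table}

By~\cite[Lemma~A.1]{AN01}, these $4(q-1)$ Hopf algebras represent the non-semisimple pointed classes of dimension $pq^2$ without repetition.
For $i\leq3$, the element $x$ generates a nilpotent ideal with commutative quotient, so the dual is pointed.
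The algebra $\mathcal H^{(4)}(\xi)$ has simple modules of dimension $q$, namely those on which $b\neq1$, so its dual is not pointed.
The main theorem now gives the following precise form of the corollary.

\begin{theorem}
A non-semisimple Hopf algebra of dimension $pq^2$ is isomorphic to exactly one of
\[
\mathcal H^{(1)}(\xi),\quad\mathcal H^{(2)}(\xi),\quad\mathcal H^{(3)}(\xi),\quad\mathcal H^{(4)}(\xi),\quad\mathcal H^{(4)}(\xi)^*,
\]
where $\xi$ runs over the primitive $q$th roots of unity.
\end{theorem}

\begin{thebibliography}{HKRS04}

\bibitem[AN01]{AN01} N.~Andruskiewitsch and S.~Natale, \emph{Counting arguments for Hopf algebras of low dimension}, Tsukuba J. Math. \textbf{25} (2001), 187--201.

\bibitem[AS98]{AS98} N.~Andruskiewitsch and H.-J.~Schneider, \emph{Hopf algebras of order $p^2$ and braided Hopf algebras of order $p$}, J. Algebra \textbf{199} (1998), 430--454.

\bibitem[BG13]{BG13} M.~Beattie and G.~A.~Garc\'{\i}a, \emph{Classifying Hopf algebras of a given dimension}, Contemp. Math. \textbf{585} (2013), 125--152.

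\bibitem[BBG21]{BBG21} A.~Beliakova, C.~Blanchet, and A.~M.~Gainutdinov, \emph{Modified trace is a symmetrised integral}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~31.

\bibitem[CN11]{CN11} Y.-L.~Cheng and S.-H.~Ng, \emph{On Hopf algebras of dimension $4p$}, J. Algebra \textbf{328} (2011), 399--419.

\bibitem[CW08]{CW08} M.~Cohen and S.~Westreich, \emph{Characters and a Verlinde-type formula for symmetric Hopf algebras}, J. Algebra \textbf{320} (2008), 4300--4316.

\bibitem[CM99]{CM99} A.~Connes and H.~Moscovici, \emph{Cyclic cohomology and Hopf algebras}, Lett. Math. Phys. \textbf{48} (1999), 97--108.

\bibitem[EG02]{EG02} P.~Etingof and S.~Gelaki, \emph{On the quasi-exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{9} (2002), 277--287.

\bibitem[ENO11]{ENO11} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011), 176--205.

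\bibitem[GR20]{GR20} A.~M.~Gainutdinov and I.~Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. \textbf{156} (2020), 770--821.

\bibitem[HKRS04]{HKRS04} P.~M.~Hajac, M.~Khalkhali, B.~Rangipour, and Y.~Sommerh\"auser, \emph{Stable anti-Yetter--Drinfeld modules}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 587--590.

\bibitem[HU06]{HU06} A.~Hanaki and K.~Uno, \emph{Algebraic structure of association schemes of prime order}, J. Algebraic Combin. \textbf{23} (2006), 189--195.

\bibitem[HN09]{HN09} M.~Hilgemann and S.-H.~Ng, \emph{Hopf algebras of dimension $2p^2$}, J. London Math. Soc. (2) \textbf{80} (2009), 295--310.

\bibitem[KMN12]{KMN12} Y.~Kashina, S.~Montgomery, and S.-H.~Ng, \emph{On the trace of the antipode and higher indicators}, Israel J. Math. \textbf{188} (2012), 57--89.

\bibitem[KR93]{KR93} L.~H.~Kauffman and D.~E.~Radford, \emph{A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra}, J. Algebra \textbf{159} (1993), 98--114.

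\bibitem[LL00]{LL00} T.~Y.~Lam and K.~H.~Leung, \emph{On vanishing sums of roots of unity}, J. Algebra \textbf{224} (2000), 91--109.

\bibitem[LM94]{LM94} V.~Lyubashenko and S.~Majid, \emph{Braided groups and quantum Fourier transform}, J. Algebra \textbf{166} (1994), 506--528.

\bibitem[Nat99]{Nat99} S.~Natale, \emph{On semisimple Hopf algebras of dimension $pq^2$}, J. Algebra \textbf{221} (1999), 242--278.

\bibitem[Nat01]{Nat01} S.~Natale, \emph{On semisimple Hopf algebras of dimension $pq^2$, II}, Algebr. Represent. Theory \textbf{4} (2001), 277--291.

\bibitem[Nat02]{Nat02} S.~Natale, \emph{Hopf algebras of dimension $12$}, Algebr. Represent. Theory \textbf{5} (2002), 445--455.

\bibitem[Nat04]{Nat04} S.~Natale, \emph{On semisimple Hopf algebras of dimension $pq^r$}, Algebr. Represent. Theory \textbf{7} (2004), 173--188.

\bibitem[Ng02]{Ng02} S.-H.~Ng, \emph{Non-semisimple Hopf algebras of dimension $p^2$}, J. Algebra \textbf{255} (2002), 182--197.

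\bibitem[Ng05]{Ng05} S.-H.~Ng, \emph{Hopf algebras of dimension $2p$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2237--2242.

\bibitem[NS10]{NS10} S.-H.~Ng and P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), 1--46.

\bibitem[NW26]{NW26} S.-H.~Ng and X.~Wang, \emph{On stable twist $2$-groups of quasi-Hopf algebras}, arXiv:2610.40228.

\bibitem[NZ89]{NZ89} W.~D.~Nichols and M.~B.~Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem[Ost09]{Ost09} V.~Ostrik, \emph{On formal codegrees of fusion categories}, Math. Res. Lett. \textbf{16} (2009), 895--901.

\bibitem[Rad76]{Rad76} D.~E.~Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem[Rad93]{Rad93} D.~E.~Radford, \emph{Minimal quasitriangular Hopf algebras}, J. Algebra \textbf{157} (1993), 285--315.

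\bibitem[Rad94]{Rad94} D.~E.~Radford, \emph{The trace function and Hopf algebras}, J. Algebra \textbf{163} (1994), 583--622.

\bibitem[SSW26]{SSW26} T.~Shibata, K.~Shimizu, and R.~Wakao, \emph{Completing the classification of Hopf superalgebras of dimension up to $10$}, arXiv:2611.00632.

\bibitem[SZ12]{SZ12} Y.~Sommerh\"auser and Y.~Zhu, \emph{Hopf algebras and congruence subgroups}, Mem. Amer. Math. Soc. \textbf{219} (2012), no.~1028.

\bibitem[Zal72]{Zal72} A.~E.~Zalesskii, \emph{On a problem of Kaplansky}, Soviet Math. Dokl. \textbf{13} (1972), 449--452.

\bibitem[ZLY26]{ZLY26} X.~Zhen, G.~Liu, and J.~Yu, \emph{Hopf algebras of dimension $pq$ are trivial}, arXiv:2611.39864.

\bibitem[Zhu94]{Zhu94} Y.~Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math. Res. Notices (1994), no.~1, 53--59.

\end{thebibliography}

\end{document}
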